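\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,booktabs,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Combs, $A$-paths and Menger's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bruhn, Heinlein and Joos used frames to prove that long $A$-paths and even $A$-paths have the Erd\H os-P\'osa property. We obtain both theorems from one short argument that applies Menger's theorem to a largest packing and needs no frame. The hitting sets become smaller as well: $(2\ell+1)(k-1)$ vertices instead of $4k\ell$ for $A$-paths of length at least~$\ell$, and $5(k-1)$ instead of $10k$ for even $A$-paths.
\end{abstract}

\section{Introduction}

Suppose that a graph has only few disjoint paths of a certain kind. Can we destroy all paths of that kind by deleting few vertices? When the answer is yes, the paths are said to have the \emph{Erd\H os-P\'osa property}, and the deleted vertices form a \emph{hitting set}.

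Throughout, $G$ is a finite graph, $A$ is a set of its vertices, $k$ and $\ell$ are positive integers, and ``disjoint'' stands for ``vertex-disjoint''. An \emph{$A$-path} is a path with at least one edge that has both ends in $A$ and no interior vertex in~$A$. It is \emph{long} if it has at least $\ell$ edges, and \emph{even} if it has an even number of edges. For $A$-paths of arbitrary length, our question was settled by Gallai.

\begin{theorem}[Gallai~\cite{Gal}]\label{gallai}
If $G$ has no $k$ disjoint $A$-paths, then some set of at most $2(k-1)$ vertices meets all $A$-paths.
\end{theorem}

The following are the principal positive results of Bruhn, Heinlein and Joos.

\begin{theorem}[Bruhn, Heinlein and Joos~\cite{BHJ}]\label{bhj}
If $G$ has no $k$ disjoint long $A$-paths, then some set of at most $4k\ell$ vertices meets all long $A$-paths. If $G$ has no $k$ disjoint even $A$-paths, then some set of at most $10k$ vertices meets all even $A$-paths.
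\end{theorem}

Their proofs build on ideas of Simonovits~\cite{Sim} and of Fiorini and Herinckx~\cite{FH}. For each type of path they choose a \emph{frame}, a maximal subcubic forest with leaves in $A$ and with further properties that depend on the type. An inductive lemma extracts many disjoint paths from a frame with many leaves. If there are few leaves, then a hitting set is assembled from the leaves and the branch vertices. For long paths, the vertices close to the leaves are added, and these are counted in a second induction.

Frames of this kind have since been used by Gorsky, Seweryn and Wiederrecht~\cite{GSW}, and by Hickingbotham and Joret~\cite{HJ} for long induced $A$-paths. More general constraints on the length have been treated with the much heavier machinery of walls; see Ulmer~\cite{Ulm} and Thomas and Yoo~\cite{TY}.

We show that Theorem~\ref{bhj} needs no frame, and that its two halves have the same proof. Take a largest set of disjoint paths of the desired type. Any set that separates $A$ from these paths is a hitting set. If there is no small separator, then many disjoint paths lead from $A$ to one of the chosen paths. Cutting that path in the middle then turns it into two paths of the desired type, which is impossible.

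The only result we use is the textbook form of Menger's theorem. For $W\subseteq V(G)$, an \emph{$A$--$W$-path} is a path that meets $A$ precisely in its first vertex and $W$ precisely in its last vertex. In particular, each vertex of $A\cap W$ forms such a path.

\begin{theorem}[Menger~\cite{Men}; see {\cite[Theorem 3.3.1]{Die}}]\label{menger}
The largest number of disjoint $A$--$W$-paths equals the smallest size of a vertex set that meets all $A$--$W$-paths.
\end{theorem}

Several of our ingredients are known. Combs, and the use of the bipartition of a tree to find even paths, are taken from~\cite{BHJ}. Finding a member of an extremal family that is met by many other paths, and rerouting it, is a familiar move. Heinlein and Ulmer~\cite{HU}, for instance, use it for edge-disjoint long paths, and they too ensure length by counting the points of contact. A variant of Menger's theorem for long paths between two sets is due to Montejano and Neumann-Lara~\cite{MN}. We have not found Lemma~\ref{key} below, or the resulting bounds for long and even $A$-paths, in the literature.

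The whole argument is in Section~\ref{keysec}. The two halves of Theorem~\ref{bhj}, with better bounds, follow in a sentence or two each (Theorems~\ref{long} and~\ref{even}). The remaining material is not needed for this. It includes a sharper bound for long $A$-paths (Section~\ref{longsec}) and the theorem of~\cite{BHJ} on disjoint combs (Section~\ref{combsec}). We do not revisit the counterexamples or the edge-versions in~\cite{BHJ}.

\section{Combs and Gallai's theorem}\label{keysec}

Let $m$ be a positive integer. An \emph{$m$-comb} is a tree that consists of an $A$-path~$S$, its \emph{spine}, and of $m-1$ disjoint $A$--$V(S)$-paths, its \emph{teeth}, that end in the interior of~$S$. These are the $A$-$m$-combs of~\cite{BHJ}. An $m$-comb has $m+1$ leaves, and these are exactly its vertices in~$A$. We write $xPy$ for the subpath of a path $P$ between $x$ and~$y$.

\begin{lemma}\label{key}
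Let some of the $A$-paths of $G$ be called \emph{good}, in such a way that every $m$-comb in $G$ contains a good path. If $\nu$ is the largest number of disjoint good paths, then some set of at most $(2m+1)\nu$ vertices meets all good paths.
\end{lemma}

\begin{proof}
Choose $\nu$ disjoint good paths, and let $W$ be the set of their vertices. As $\nu$ is maximum, every good path meets $W$, and so contains an $A$--$W$-path. By Menger's theorem it thus suffices to show that there are at most $(2m+1)\nu$ disjoint $A$--$W$-paths.

Suppose there are more. Then $2m+2$ of them end on the same chosen path~$P$. Name these $Q_0,\ldots,Q_{2m+1}$, so that their last vertices $x_0,\ldots,x_{2m+1}$ appear on $P$ in this order. Both
\begin{equation}\label{split}
x_0Px_m\cup\bigcup_{i=0}^{m}Q_i
\qquad\text{and}\qquad
x_{m+1}Px_{2m+1}\cup\bigcup_{i=m+1}^{2m+1}Q_i
\end{equation}
are $m$-combs: in each, the subpath of $P$ and the two outer paths $Q_i$ form the spine, and the other $Q_i$ are the teeth (Figure~\ref{fig}). Since $Q_i$ meets $W$ only in~$x_i$, the two combs are disjoint from each other and from the other $\nu-1$ chosen paths. Each comb contains a good path. This gives $\nu+1$ disjoint good paths, a contradiction.
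\end{proof}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[
 vx/.style={circle,draw,thick,fill=white,inner sep=0pt,minimum size=2mm},
 avx/.style={vx,fill=black!50}]
\draw[thin] (0,0) -- (8.4,0);
\draw[line width=2pt] (0,0) -- (2.8,0) (4.2,0) -- (7,0);
\foreach \i in {1,...,5}{
  \draw[line width=2pt] (1.4*\i,0) -- (1.4*\i,-1);
  \node[avx] at (1.4*\i,-1){};
  \node[vx,label=above:$x_{\i}$] at (1.4*\i,0){};
}
\node[avx,label=above:$x_0$] at (0,0){};
\node[avx,label=right:$P$] at (8.4,0){};
\end{tikzpicture}
\caption{The two combs for $m=2$. Grey vertices lie in $A$. Here $Q_0$ is a single vertex, which happens exactly when $x_0$ is an end of $P$.}\label{fig}
\end{figure}

A $1$-comb is just an $A$-path. With $m=1$ and all $A$-paths good, the lemma therefore gives Theorem~\ref{gallai} with the weaker bound $3(k-1)$. The frame proof in~\cite{BHJ} gives~$4k$.

\section{Long $A$-paths}\label{longsec}

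Since $2\ell+1\leq 3\ell$, the next theorem implies the first half of Theorem~\ref{bhj}.

\begin{theorem}\label{long}
If $G$ has no $k$ disjoint long $A$-paths, then some set of at most $(2\ell+1)(k-1)$ vertices meets all long $A$-paths.
\end{theorem}

\begin{proof}
The spine of an $\ell$-comb has at least $\ell-1$ interior vertices, and is thus a long $A$-path. Apply Lemma~\ref{key} with $m=\ell$.
\end{proof}

How much of the work is done by Menger's theorem? For long paths it only improves the constant. A greedy choice already gives $(3\ell+1)(k-1)$, which is still below $4k\ell$. As in~\cite{BHJ}, the next proof secures length by deleting the vertices near the ends of the paths.

\begin{proof}[Proof of the bound $(3\ell+1)(k-1)$ without Menger's theorem]
Take a largest set of disjoint long $A$-paths, say $\nu<k$ many, and let $W$ be the set of their vertices. Let $B$ consist of the first $\ell$ and the last $\ell$ vertices of each of them. Choose a maximal set $\mathcal Q$ of disjoint $A$--$W$-paths that avoid~$B$. No two members of $\mathcal Q$ end on the same chosen path~$P$: otherwise we could continue them along $P$ in opposite directions and replace $P$ by two long $A$-paths. Hence $|\mathcal Q|\leq\nu$. Form $X$ by adding to $B$, for every $Q\in\mathcal Q$, the last vertex and the first $\ell$ vertices of $Q$ (all of them, if there are fewer). Then $|X|\leq(3\ell+1)\nu$.

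Suppose a long $A$-path avoids $X$. It meets $W$, and so contains an $A$--$W$-path~$R$. By the maximality of $\mathcal Q$, the path $R$ has a first vertex $v$ that lies on some $Q\in\mathcal Q$. Follow $R$ up to $v$, and then follow $Q$ back to its first vertex. As $v\notin X$, this is a long $A$-path that avoids $W$, contrary to the choice of~$\nu$.
\end{proof}

Bruhn, Heinlein and Joos show that a hitting set may need $(\ell-1)(k-1)$ vertices, and they suggest that $k\ell$ should suffice. We do not prove this, but we get closer by choosing the packing as short as possible. (Shortest long paths are exploited in a similar way in~\cite{HJ}.)

\begin{proposition}\label{sharper}
For $\ell\geq4$, the bound in Theorem~\ref{long} can be lowered to $(\lceil 3\ell/2\rceil-1)(k-1)$.
\end{proposition}

\begin{proof}
Among the largest sets of disjoint long $A$-paths choose one of least total length, and let $W$ be the set of its vertices. Let $P=v_0\ldots v_n$ be one of the chosen paths, let $\mathcal Q$ be a set of disjoint $A$--$W$-paths that end on $P$, and put $h=\lceil\ell/2\rceil$. As in Lemma~\ref{key}, it suffices to show that $|\mathcal Q|\leq\ell+h-1$.

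If $Q\in\mathcal Q$ has length $q$ and ends in $v_i$, then its two extensions $Q\cup v_0Pv_i$ and $Q\cup v_iPv_n$ have lengths $q+i$ and $q+n-i$. A long extension is an $A$-path that could replace $P$, and so has length at least~$n$. We count the members of $\mathcal Q$ by their number of long extensions.
\begin{itemize}
\item At most one has two long extensions, as otherwise $P$ could be replaced by two disjoint long $A$-paths.
\item At most $2h$ have exactly one. Indeed, if $q+i<\ell\leq q+n-i$, then $q+n-i\geq n$, and so $2i\leq q+i<\ell$. This leaves $h$ values for $i$, and the other case is symmetric.
\item At most $\max\{0,2\ell-3-n\}$ have none. Indeed, in this case $q\geq1$, since for $q=0$ one extension is $P$ itself. Thus $n-\ell+2\leq i\leq\ell-2$.
\end{itemize}
If $n\geq2\ell-3$, then $|\mathcal Q|\leq2h+1\leq\ell+h-1$, as $\ell\geq4$. Otherwise $|\mathcal Q|\leq2h+2\ell-2-n$. Adding the trivial bound $|\mathcal Q|\leq n+1$ gives $2|\mathcal Q|\leq2h+2\ell-1$, and again $|\mathcal Q|\leq\ell+h-1$.
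\end{proof}

\section{Even $A$-paths}\label{evensec}

The second half of Theorem~\ref{bhj} is the case $m=2$ of the lemma.

\begin{theorem}\label{even}
If $G$ has no $k$ disjoint even $A$-paths, then some set of at most $5(k-1)$ vertices meets all even $A$-paths.
\end{theorem}

\begin{proof}
A $2$-comb is a tree with three leaves. Two of them lie in the same bipartition class, and so are joined by an even $A$-path. Apply Lemma~\ref{key} with $m=2$.
\end{proof}

It is shown in~\cite{BHJ} that $3(k-1)$ vertices may be necessary, and conjectured that this many are always enough. We leave the gap between $3$ and $5$ open.

Two further variants are mentioned in~\cite{BHJ}, where they call for adapting the proofs. Here they only call for another value of~$m$.

First, consider $A$-paths that are both long and even. Number the leaves of a $2\ell$-comb $a_0,\ldots,a_{2\ell}$ in their order along the spine. Then $a_i$ and $a_j$ have distance at least $|i-j|$ in the comb. Two of $a_0,a_\ell,a_{2\ell}$ lie in the same bipartition class, and the path between them is long and even. So Lemma~\ref{key} gives the bound $(4\ell+1)(k-1)$.

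Second, label the edges with elements of $\mathbb Z_2^r$, and consider the $A$-paths whose labels sum to zero. Root a $2^r$-comb at any vertex. Two of its $2^r+1$ leaves are joined to the root by paths with the same sum, and the path between these two leaves has sum zero. This gives the bound $(2^{r+1}+1)(k-1)$.

\section{Disjoint combs}\label{combsec}

Bruhn, Heinlein and Joos also sketch a proof that $m$-combs have the Erd\H os-P\'osa property, with a bound $c_mk$ for an unspecified constant~$c_m$. Our argument covers this result too.

\begin{theorem}\label{combs}
If $G$ has no $k$ disjoint $m$-combs, then some set of at most $m(2m+1)(k-1)$ vertices meets all $m$-combs.
\end{theorem}

\begin{proof}
Take a largest set of disjoint $m$-combs, say $\nu<k$ many, and let $W$ be the set of their vertices. Every $m$-comb is connected and meets both $A$ and~$W$, and so contains an $A$--$W$-path. By Menger's theorem we may therefore assume that there are more than $m(2m+1)\nu$ disjoint $A$--$W$-paths.

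The spines and teeth of the chosen combs are $m\nu$ paths that cover $W$ and have no interior vertex in~$A$. Thus $2m+2$ of the $A$--$W$-paths end on the same spine or tooth~$P$. Now~\eqref{split} gives two disjoint $m$-combs that meet $W$ only in vertices of~$P$. They can replace the chosen comb that contains $P$, contrary to the choice of~$\nu$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHJ} H.~Bruhn, M.~Heinlein and F.~Joos, \emph{Frames, $A$-paths, and the Erd\H os-P\'osa property}, SIAM J. Discrete Math. \textbf{32} (2018), 1246--1260; arXiv:1707.02918.

\bibitem{Die} R.~Diestel, \emph{Graph Theory}, 5th ed., Springer, 2017.

\bibitem{FH} S.~Fiorini and A.~Herinckx, \emph{A tighter Erd\H os-P\'osa function for long cycles}, J. Graph Theory \textbf{77} (2014), 111--116.

\bibitem{Gal} T.~Gallai, \emph{Maximum-Minimum S\"atze und verallgemeinerte Faktoren von Graphen}, Acta Math. Acad. Sci. Hungar. \textbf{12} (1961), 131--173.

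\bibitem{GSW} M.~Gorsky, M.~T.~Seweryn and S.~Wiederrecht, \emph{Polynomial bounds for the graph minor structure theorem}, arXiv:2504.02532.

\bibitem{HU} M.~Heinlein and A.~Ulmer, \emph{Long $A$-$B$-paths have the edge-Erd\H os-P\'osa property}, arXiv:1903.07989.

\bibitem{HJ} R.~Hickingbotham and G.~Joret, \emph{An induced $A$-path theorem}, arXiv:2512.17232.

\bibitem{Men} K.~Menger, \emph{Zur allgemeinen Kurventheorie}, Fund. Math. \textbf{10} (1927), 96--115.

\bibitem{MN} L.~Montejano and V.~Neumann-Lara, \emph{A variation of Menger's theorem for long paths}, J. Combin. Theory Ser. B \textbf{36} (1984), 213--217.

\bibitem{Sim} M.~Simonovits, \emph{A new proof and generalizations of a theorem of Erd\H os and P\'osa on graphs without $k+1$ independent circuits}, Acta Math. Acad. Sci. Hungar. \textbf{18} (1967), 191--206.

\bibitem{TY} R.~Thomas and Y.~Yoo, \emph{Packing $A$-paths of length zero modulo a prime}, arXiv:2009.12230.

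\bibitem{Ulm} A.~Ulmer, \emph{Zero $A$-paths and the Erd\H os-P\'osa property}, arXiv:2010.00663.

\end{thebibliography}

\appendix
\section{Overview of the bounds}

The table compares the sizes of the hitting sets in graphs without $k$ disjoint members of the class.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{llll}
\toprule
\textbf{Class} & \textbf{Frames~\cite{BHJ}} & \textbf{This article} & \textbf{Where}\\
\midrule
$A$-paths & $4k$ & $3(k-1)$ & Section~\ref{keysec}\\
long $A$-paths & $4k\ell$ & $(2\ell+1)(k-1)$ & Theorem~\ref{long}\\
long $A$-paths, $\ell\geq4$ & $4k\ell$ & $(\lceil3\ell/2\rceil-1)(k-1)$ & Proposition~\ref{sharper}\\
even $A$-paths & $10k$ & $5(k-1)$ & Theorem~\ref{even}\\
long even $A$-paths & not stated & $(4\ell+1)(k-1)$ & Section~\ref{evensec}\\
$\mathbb Z_2^r$-zero $A$-paths & not stated & $(2^{r+1}+1)(k-1)$ & Section~\ref{evensec}\\
$m$-combs & $c_mk$ & $m(2m+1)(k-1)$ & Theorem~\ref{combs}\\
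\bottomrule
\end{tabular}
\end{center}

\end{document}
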